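\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\whG}{\widehat{\GG}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mf}{\mathfrak}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\vp}{\varphi}
\newcommand{\hvp}{\widehat{\varphi}}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\ich}{\chi^{\int}}
\newcommand{\Linf}{\mathrm{L}^{\infty}(\GG)}
\newcommand{\Linfd}{\mathrm{L}^{\infty}(\whG)}
\newcommand{\Lj}{\mathrm{L}^{1}(\GG)}
\newcommand{\Ljd}{\mathrm{L}^{1}(\whG)}
\newcommand{\LdG}{\mathrm{L}^{2}(\GG)}
\newcommand{\Ldim}{\mathrm{L}^{1}_{\dim}}
\newcommand{\IrrG}{\operatorname{Irr}(\GG)}
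\newcommand{\LdIrr}{\mathrm{L}^{2}(\IrrG)}
\newcommand{\CG}{\mathrm{C}_0(\GG)}
\newcommand{\CGDu}{\mathrm{C}_0^{u}(\whG)}
\newcommand{\is}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\B}{B}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremb}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Normal traces and coamenability of\\ type I locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Krajczok's two spectral criteria for coamenability of a type I locally compact quantum group with finite dimensional irreducible representations. Integral characters are treated as Fourier transforms of normal traces on $\Linfd$. This makes the estimates of the original argument unnecessary, and it shows that both criteria hold without the admissibility assumption.
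\end{abstract}

\tableofcontents

\section{Introduction}

Kesten \cite{Kesten} showed that amenability of a discrete group can be read off from the spectra of convolution operators. For a compact quantum group there are two theorems of this kind. Coamenability is detected by the spectra of characters (a result of Skandalis, see \cite{Banica,BMT}), and also by the spectra of fusion operators on $\ell^2(\IrrG)$ (\cite{HiaiIzumi,NeshTu}). Using the Plancherel measure of Desmedt \cite{Desmedt}, Krajczok \cite{Krajczok} carried both theorems over to a class of non-compact quantum groups.

To state his results, take a Plancherel measure $\mu$ and a measurable set $\Omega\subseteq\IrrG$ for which $d(\Omega)=\int_\Omega\dim\md\mu$ is finite. Two operators of norm at most $d(\Omega)$ are attached to $\Omega$:
\[
\ich(1_\Omega)=\int_\Omega\chi(U^\pi)\md\mu(\pi)\in\Linf,\qquad
\cL_{\dim 1_\Omega}=\int_\Omega\cL_\kappa\md\mu(\kappa)\in\B(\LdIrr).
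\]
The first is called an integral character. In the second, $\cL_\kappa$ is the operator of tensoring with $\kappa$, constructed in Section \ref{secconv}. We prove the following (Theorems \ref{thmA} and \ref{thmB} give the complete statements).

\begin{theoremb}
Suppose that a locally compact quantum group $\GG$ is second countable and of type I, and that each of its irreducible representations has finite dimension. Then the following are equivalent:
\begin{enumerate}[label=\arabic*)]
\item $\GG$ is coamenable;
\item $d(\Omega)\in\sigma(\ich(1_\Omega))$ for all $\mu$ and $\Omega$ as above;
\item $d(\Omega)\in\sigma(\cL_{\dim 1_\Omega})$ for all $\mu$ and $\Omega$ as above.
\end{enumerate}
In 2) and 3) it suffices to test one measure $\mu$ and one increasing sequence of sets covering $\IrrG$.
\end{theoremb}

This contains the two main results of \cite{Krajczok}, Theorems 11.9 and 12.8. There, 1) is deduced from 2) or 3) under the extra hypothesis that all irreducible representations are admissible. That hypothesis also appears in Lemma 12.7, from which $1)\Rightarrow3)$ is derived. We do not use it.

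The outline of our argument is taken from \cite{Krajczok}: an isometry $T$ turns convolution operators into restrictions of integral characters, and restriction is faithful on the $\mathrm{C}^*$-algebra of integral characters. The simplification comes from describing integral characters as \emph{exactly} the elements $(\id\otimes\theta)\W$ with $\theta$ a normal tracial functional on $\Linfd$. This has three consequences.
\begin{itemize}
\item A trace composed with a homomorphism is a trace. This defines convolution by $\kappa$, with no need for a theory of integral representations and their weights.
\item The definition of the dual Haar weight gives the $\mathrm{L}^2$-norm of every integral character in one step. Boundedness of $\cL_\kappa$ then follows because $\mf{N}_\psi$ is a left ideal. This replaces the pointwise bounds, unbounded forms and limiting arguments of \cite[Sections 7--10]{Krajczok}.
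\item The scaling group preserves the space of all normal traces. Hence the closed span of integral characters is self-adjoint, whether or not individual representations are admissible.
\end{itemize}
No result of \cite{Krajczok} is used in the proofs.

Sections \ref{secconventions} and \ref{secPlancherel} collect the standard facts we quote. Sections \ref{secchar}--\ref{secconv} construct the integral characters, the isometry $T$ and the convolution operators. The two criteria are proved in Sections \ref{secKesten} and \ref{secA}, and Section \ref{secex} illustrates them in two familiar cases.

\section{Conventions}\label{secconventions}

We work with locally compact quantum groups as defined in \cite{KV1,KV2}, and $\GG$ always satisfies the hypotheses of the theorem above. Thus $\CGDu$ is separable and of type I, and its spectrum $\IrrG$ consists of finite dimensional representations. Inner products are linear in the second variable and $\omega_\xi=\is{\xi}{\cdot\,\xi}$. For a functional $\theta$ we put $\overline{\theta}(y)=\overline{\theta(y^*)}$.

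We write $R$ and $(\tau_t)_{t\in\RR}$ for the unitary antipode and the scaling group, $\vp$ and $\psi=\vp\circ R$ for the Haar weights, and $J$ for the modular conjugation of $\vp$. The GNS maps $\Lambda_\vp,\Lambda_\psi$ are defined on the left ideals $\mf{N}_\vp,\mf{N}_\psi$ and take values in $\LdG$. Hats refer to the dual $\whG$. The regular representation is $\W\in\Linf\bar\otimes\Linfd$, and $\GG$ is \emph{coamenable} if there is a net of unit vectors $\xi_i\in\LdG$ with
\[
\|(\W-\I)(\xi_i\otimes\eta)\|\longrightarrow0\qquad(\eta\in\LdG).
\]

For $\omega\in\Lj$ and $\theta\in\Ljd$ put
\[
\lambda(\omega)=(\omega\otimes\id)\W\in\Linfd,\qquad \FF(\theta)=(\id\otimes\theta)\W\in\CG.
\]
The algebra $\lambda(\Lj)$ is $\sigma$-weakly dense in $\Linfd$, so the contraction $\FF$ is injective. The identities $(\id\otimes\widehat\Delta)\W=\W_{13}\W_{12}$ and $(R\otimes\widehat R)\W=(\tau_t\otimes\widehat\tau_t)\W=\W$ give
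\begin{equation}\label{eqF}
\begin{gathered}
\FF(\theta)\FF(\theta')=\FF((\theta'\otimes\theta)\circ\widehat\Delta),\\
R(\FF(\theta))=\FF(\theta\circ\widehat R),\qquad
\tau_t(\FF(\theta))=\FF(\theta\circ\widehat\tau_{-t}).
\end{gathered}
\end{equation}

A nondegenerate representation $\pi$ of $\CGDu$ corresponds to a unitary representation $U^\pi\in\Linf\bar\otimes\B(\HH_\pi)$ of $\GG$ (\cite{Kustermans}). If $\dim\pi<\infty$, its character is $\chi(U^\pi)=(\id\otimes\Tr)U^\pi$. Tensor products are given by $U^{\kappa\otimes\pi}=U^\kappa_{12}U^\pi_{13}$, and conjugates by $U^c=(R\otimes\top)U$, where $\top$ is transposition. Conjugation reverses the order of tensor products. Since $(R\otimes\widehat R)\W=\W$ and $\widehat R(y)=Jy^*J$, we have a unitary equivalence $\W^c\simeq\W$.

Three more facts from the general theory will be needed.

\begin{enumerate}[label=(Q\arabic*)]
\item\label{Qant} \emph{The antipode} (\cite[Proposition 8.3]{KV1}). For $\theta\in\Ljd$, the map $t\mapsto\tau_t(\FF(\theta))$ extends to a norm continuous $\CG$-valued function on the strip $-\frac12\le\operatorname{Im}z\le0$, holomorphic in the interior, and
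\[
R(\tau_{-i/2}(\FF(\theta)))=(\id\otimes\theta)(\W^*)=\FF(\overline\theta)^*.
\]

\item\label{Qdual} \emph{The dual weight} (\cite[Section 1]{KV2}). Let $\mathcal I$ be the set of $\omega\in\Lj$ for which $\Lambda_\vp(x)\mapsto\omega(x^*)$ is bounded. Then $\lambda(\mathcal I)$ is a $\sigma$-strong$^*$--norm core for $\Lambda_{\hvp}$, and
\[
\omega(x^*)=\is{\Lambda_\vp(x)}{\Lambda_{\hvp}(\lambda(\omega))}\qquad(\omega\in\mathcal I,\ x\in\mf N_\vp).
\]
By biduality the same holds with $\GG$ and $\whG$ interchanged, the map $\lambda$ being replaced by $\widehat\lambda(\theta)=\FF(\overline\theta)^*$.

\item\label{QFell} \emph{Fell absorption} (cf.~\cite[Proposition 3.14]{SW}). For a finite dimensional unitary representation $U$ on $\HH$ there is a unitary $Z$ on $\HH\otimes\LdG$ with
\[
U_{12}\W_{13}=Z_{23}\W_{13}Z_{23}^*.
\]
Indeed, as $\Delta(x)=\W^*(\I\otimes x)\W$, the representation identity for $V=U^c$ reads $\W_{12}V_{13}=V_{23}\W_{12}V_{23}^*$. So the tensor product of $\W$ and $U^c$ is equivalent to $\dim U$ copies of $\W$. Now take conjugates.
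\end{enumerate}

\section{The Plancherel measure}\label{secPlancherel}

We use Desmedt's theorem (\cite[Theorems 3.4.1 and 3.4.5]{Desmedt}, see also \cite{CK}) in the following form.

\begin{theorem}\label{thmPl}
There are a $\sigma$-finite measure $\mu$ on $\IrrG$, a measurable field of representatives $(\pi,\HH_\pi)$ and a measurable field of positive invertible operators $E_\pi\in\B(\HH_\pi)$ with these properties.
\begin{enumerate}[label=\arabic*)]
\item The regular representation is equivalent to $\int^\oplus(\dim\pi)\cdot\pi\md\mu(\pi)$. This identifies $\Linfd$ with the algebra $\int^\oplus\B(\HH_\pi)\md\mu(\pi)$ of all essentially bounded measurable fields $y=(y_\pi)$, in such a way that $\lambda(\omega)_\pi=(\omega\otimes\id)U^\pi$.
\item For $y\in\Linfd$ we have $\hpsi(y^*y)=\int\|y_\pi E_\pi^{-1}\|_{\mathrm{HS}}^2\md\mu(\pi)$.
\end{enumerate}
The measures which occur here, called Plancherel measures, are the $\sigma$-finite members of a single measure class.
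\end{theorem}

Given 1), part 2) just says that $E^{-2}$ is the Radon--Nikodym derivative \cite{PT} of $\hpsi$ with respect to the trace $\int\Tr\md\mu$.\footnote{Part 2) is often stated only for $y\in\lambda(\Lj)\cap\mf N_{\hpsi}$. This singles out the same field $E$. Indeed, replacing $y$ with $ay$ for $a\in\lambda(\Lj)$ determines $y_\pi E_\pi^{-2}y_\pi^*$ almost everywhere, and $y$ can run through a countable dense subset of $\mathrm C_0(\whG)$.}

Conjugation induces a Borel involution $\pi\mapsto\overline\pi$ of $\IrrG$ which preserves dimensions. Since $\W^c\simeq\W$, uniqueness of disintegration (\cite[Theorem 8.6.6]{Dixmier}) shows that the image $\overline\mu$ of $\mu$ is equivalent to $\mu$. So conjugation invariant Plancherel measures exist, for instance $\mu+\overline\mu$.

From now on $\mu$ is an arbitrary Plancherel measure, and $e(\pi)=\Tr(E_\pi^2)^{1/2}$.

\section{Integral characters and normal traces}\label{secchar}

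Let $\Ldim$ be the space of measurable functions $f$ on $\IrrG$ with finite norm $\int|f|\dim\md\mu$. Each $f\in\Ldim$ defines a normal functional of the same norm,
\[
\theta_f(y)=\int f(\pi)\Tr(y_\pi)\md\mu(\pi)\qquad(y\in\Linfd).
\]

\begin{lemma}\label{lemtr}
The functionals $\theta_f$ are precisely the elements $\theta\in\Ljd$ which are tracial, i.e.~satisfy $\theta(yy')=\theta(y'y)$ for all $y,y'$.
\end{lemma}

\begin{proof}
A normal functional has the form $y\mapsto\int\Tr(\rho_\pi y_\pi)\md\mu(\pi)$ for a unique field $\rho$ whose trace norm is integrable. It is tracial if and only if $\rho$ commutes with every bounded field, that is, if and only if almost every $\rho_\pi$ is a scalar.
\end{proof}

The \emph{integral character} of $f\in\Ldim$ is
\[
\ich(f)=\FF(\theta_f)=\int f(\pi)\chi(U^\pi)\md\mu(\pi).
\]
The integral is $\sigma$-weak, and the second equality follows by applying $\omega\in\Lj$ to both sides. The map $\ich\colon\Ldim\to\CG$ is an injective contraction. We denote its range by $\mathscr A$ and the norm closure of $\mathscr A$ by $\mf A$.

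\section{Square integrable integral characters}\label{secsquare}

This section gives a basis-free version of the orthogonality relations of Caspers and Koelink \cite{CK}. In both statements the two sides may be infinite.

\begin{lemma}\label{lemL2}
For every $\theta\in\Ljd$,
\[
\psi(\FF(\theta)^*\FF(\theta))^{1/2}=\sup\{|\theta(y^*)|\;:\;\hpsi(y^*y)\le1\}.
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eqleft}
\vp(\FF(\theta)\FF(\theta)^*)^{1/2}=\sup\{|\theta(y)|\;:\;\hvp(y^*y)\le1\}.
\end{equation}
Put $x=\FF(\theta)^*=\widehat\lambda(\overline\theta)$. If the supremum is finite, then $\Lambda_{\hvp}(y)\mapsto\overline\theta(y^*)$ is bounded, so $x\in\mf N_\vp$ by \ref{Qdual} for $\whG$. We may therefore assume $x\in\mf N_\vp$. For $y=\lambda(\omega)$ with $\omega\in\mathcal I$, \ref{Qdual} gives
\[
\theta(y)=\omega(x^*)=\is{\Lambda_\vp(x)}{\Lambda_{\hvp}(y)}.
\]
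As $\lambda(\mathcal I)$ is a core, the outer terms agree for all $y\in\mf N_{\hvp}$. Hence the supremum equals $\|\Lambda_\vp(x)\|$, which proves \eqref{eqleft}.

Now apply \eqref{eqleft} to $\theta\circ\widehat R$ and substitute $\widehat R(y^*)$ for $y$. The lemma follows from \eqref{eqF}, $\psi=\vp\circ R$ and $\hpsi=\hvp\circ\widehat R$.
\end{proof}

\begin{proposition}\label{propL2}
For every $f\in\Ldim$ we have $\psi(\ich(f)^*\ich(f))=\int|ef|^2\md\mu$.
\end{proposition}

\begin{proof}
We compute the supremum in Lemma \ref{lemL2} for $\theta=\theta_f$. By the Cauchy--Schwarz inequality,
\[
|\theta_f(y^*)|=\Bigl|\int\Tr\bigl((y_\pi E_\pi^{-1})^*f(\pi)E_\pi\bigr)\md\mu(\pi)\Bigr|
\le\hpsi(y^*y)^{1/2}\Bigl(\int|ef|^2\md\mu\Bigr)^{1/2}.
\]
Conversely, let $X$ be a set of finite measure on which $e$ and $f$ are bounded. The field $y=1_XfE^2$ is bounded and satisfies
\[
\theta_f(y^*)=\hpsi(y^*y)=\int_X|ef|^2\md\mu.
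\]
So the supremum is at least $(\int_X|ef|^2\md\mu)^{1/2}$. Let $X$ increase to $\IrrG$.
\end{proof}

Put $\mathcal D=\{f\in\Ldim: ef\in\LdIrr\}$. By the proposition, a function $f\in\Ldim$ belongs to $\mathcal D$ if and only if $\ich(f)\in\mf N_\psi$.

Call a measurable set \emph{small} if it has finite measure and both $\dim$ and $e$ are bounded on it. The space $\IrrG$ is a countable increasing union of small sets, and $e>0$. Hence, for $\Omega$ small, the functions $1_\Omega\in\mathcal D$ are linearly dense in $\Ldim$, and the functions $e1_\Omega$ are linearly dense in $\LdIrr$. It follows that
\begin{equation}\label{eqdense}
\mathscr A\cap\mf N_\psi\ \text{ is norm dense in }\ \mf A,
\end{equation}
and that the formula
\[
T(ef)=\Lambda_\psi(\ich(f))\qquad(f\in\mathcal D)
\]
defines an isometry $T\colon\LdIrr\to\LdG$. Its range $\mathcal H$ is the closure of $\Lambda_\psi(\mathscr A\cap\mf N_\psi)$.

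\section{Convolution operators}\label{secconv}

\subsection{The operators $\cL_\kappa$ and $\cL_\nu$}

Let $\kappa$ be a nondegenerate finite dimensional representation of $\CGDu$. Take $Z$ from \ref{QFell} for $U=U^\kappa$, and put $\alpha(y)=Z(\I\otimes y)Z^*$ for $y\in\Linfd$. This is a normal $*$-homomorphism with $(\id\otimes\alpha)\W=U^\kappa_{12}\W_{13}$. Slicing the first leg shows that $\alpha$ takes values in $\B(\HH_\kappa)\otimes\Linfd$.

For $f\in\Ldim$ the functional $(\Tr\otimes\theta_f)\circ\alpha$ is normal and tracial. By Lemma \ref{lemtr} there is a unique function $\kappa\star f\in\Ldim$ with
\[
\theta_{\kappa\star f}=(\Tr\otimes\theta_f)\circ\alpha .
\]
Applying $\FF$ we get
\begin{equation}\label{eqconv}
\ich(\kappa\star f)=(\id\otimes\Tr\otimes\theta_f)(U^\kappa_{12}\W_{13})=\chi(U^\kappa)\,\ich(f).
\end{equation}
If $f\in\mathcal D$, the right hand side lies in the left ideal $\mf N_\psi$. Thus $\kappa\star f\in\mathcal D$ and $T(e\,(\kappa\star f))=\chi(U^\kappa)T(ef)$. The bounded operator $\cL_\kappa=T^*\chi(U^\kappa)T$ therefore satisfies
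\begin{equation}\label{eqLk}
\cL_\kappa(ef)=e\,(\kappa\star f)\qquad(f\in\mathcal D).
\end{equation}
For $\nu\in\mathrm L^1(\IrrG,\mu)$ we define, as a $\sigma$-weak integral,
\begin{equation}\label{eqLnu}
\cL_\nu=\int\frac{\nu(\kappa)}{\dim\kappa}\,\cL_\kappa\md\mu(\kappa)=T^*\,\ich\Bigl(\frac{\nu}{\dim}\Bigr)\,T.
\end{equation}

\subsection{Decomposition of the tensor product}

In \cite{Krajczok} the operator $\cL_\kappa$ is described through the decomposition of $\kappa\otimes\sigma_\Omega$, where $\sigma_\Omega=\int_\Omega^\oplus\pi\md\mu(\pi)$. We check that this description makes sense and yields the operator above.

\begin{lemma}\label{lemvarpi}
Let $\Omega$ be small.
\begin{enumerate}[label=\arabic*)]
\item There are measurable sets $F^1\supseteq F^2\supseteq\cdots$, unique up to null sets, such that $\kappa\otimes\sigma_\Omega\simeq\bigoplus_n\sigma_{F^n}$. The function $m=\sum_n1_{F^n}$ is finite almost everywhere.
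\item There is an essentially unique measurable $\varpi\colon F^1\to(0,\infty)$ such that $\varpi m\in\Ldim$ and $\chi(U^\kappa)\ich(1_\Omega)=\sum_n\ich(\varpi1_{F^n})$.
\item We have $\cL_\kappa(e1_\Omega)=e\,\varpi\sum_n1_{F^n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thmPl} and \ref{QFell}, $\kappa\otimes\sigma_\Omega$ is contained in $\int^\oplus(\dim\kappa\dim\pi)\cdot\pi\md\mu(\pi)$. It is thus cut out by a measurable field of projections on the finite dimensional multiplicity spaces. Let $m(\pi)$ be their ranks and put $F^n=\{m\ge n\}$. This proves 1), uniqueness being part of \cite[Theorem 8.6.6]{Dixmier}.

The two representations in 1) arise by applying the normal homomorphisms
\[
y\mapsto\alpha(y)|_\Omega\qquad\text{and}\qquad y\mapsto\bigoplus_n y|_{F^n}
\]
to the second leg of $\W$. These homomorphisms are therefore unitarily equivalent and have the same kernel. A positive $y$ lies in the first kernel exactly when $\theta_{\kappa\star1_\Omega}(y)=0$, and in the second exactly when it vanishes almost everywhere on $F^1$. So, up to a null set, $F^1$ is the set where the nonnegative function $\kappa\star1_\Omega$ is strictly positive.

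By \eqref{eqconv} and injectivity of $\ich$, the condition in 2) says that $\varpi m=\kappa\star1_\Omega$. This has the unique solution $\varpi=(\kappa\star1_\Omega)/m$ on $F^1$. Now 3) is \eqref{eqLk}.
\end{proof}

Part 3) is the defining formula of \cite{Krajczok}. The vectors $e1_\Omega$ are linearly dense, so our $\cL_\kappa$ and $\cL_\nu$ are the operators of that paper.

\section{Spectra of integral characters}\label{secKesten}

The next lemma holds for any locally compact quantum group. It is the usual positivity argument behind Kesten's criterion; compare \cite{BMT,DSV} and the proof of \cite[Theorem 11.9]{Krajczok}.

\begin{lemma}\label{lemKesten}\leavevmode
\begin{enumerate}[label=\arabic*)]
\item If $\GG$ is coamenable, then $\theta(\I)\in\sigma(\FF(\theta))$ for every positive $\theta\in\Ljd$.
\item Let $0\le\theta_1\le\theta_2\le\cdots$ in $\Ljd$, and suppose that no nonzero positive element of $\Linfd$ is annihilated by all $\theta_n$. If $\theta_n(\I)\in\sigma(\FF(\theta_n))$ for every $n$, then $\GG$ is coamenable.
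\end{enumerate}
\end{lemma}

\begin{proof}
1) As $\Linfd$ is in standard form, $\theta=\omega_\eta$ for some $\eta\in\LdG$. The vectors $\xi_i$ from the definition of coamenability satisfy
\[
\|\FF(\theta)\xi_i-\theta(\I)\xi_i\|\le\|\eta\|\,\|(\W-\I)(\xi_i\otimes\eta)\|\longrightarrow0 .
\]

2) The spectrum of an operator lies in the closure of its numerical range. So there are unit vectors $\xi_n$ with $|\theta_n(\I)-\is{\xi_n}{\FF(\theta_n)\xi_n}|\le\frac1n$. Put
\[
a_n=(\omega_{\xi_n}\otimes\id)\bigl((\W-\I)^*(\W-\I)\bigr)\in\Linfd .
\]
Then $0\le a_n\le4$, and for $k\le n$
\[
\theta_k(a_n)\le\theta_n(a_n)=2\operatorname{Re}\bigl(\theta_n(\I)-\is{\xi_n}{\FF(\theta_n)\xi_n}\bigr)\le\tfrac2n .
\]
Every $\sigma$-weak cluster point of $(a_n)$ is thus positive and annihilated by all $\theta_k$, hence zero. By compactness $a_n\to0$ $\sigma$-weakly. Consequently $\|(\W-\I)(\xi_n\otimes\eta)\|^2=\is{\eta}{a_n\eta}\to0$ for all $\eta\in\LdG$.
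\end{proof}

\begin{theorem}\label{thmA}
Let $\GG$ be as in Section \ref{secconventions}. For a Plancherel measure $\mu$ and a measurable set $\Omega\subseteq\IrrG$ with $d(\Omega)<\infty$, consider the property
\begin{equation}\label{eqP}
d(\Omega)\in\sigma(\ich(1_\Omega)).
\end{equation}
The following are equivalent:
\begin{enumerate}[label=\arabic*)]
\item $\GG$ is coamenable;
\item \eqref{eqP} holds for all such $\mu$ and $\Omega$;
\item for some conjugation invariant $\mu$, \eqref{eqP} holds whenever $\Omega=\overline\Omega$ and $d(\Omega)<\infty$;
\item for some $\mu$, \eqref{eqP} holds along an increasing sequence of sets $\Omega_n$ with $d(\Omega_n)<\infty$ and $\bigcup_n\Omega_n=\IrrG$.
\end{enumerate}
In 3), ``some'' may be replaced with ``every''.
\end{theorem}

\begin{proof}
The functional $\theta_{1_\Omega}$ is positive, with $\theta_{1_\Omega}(\I)=d(\Omega)$ and $\FF(\theta_{1_\Omega})=\ich(1_\Omega)$. So $1)\Rightarrow2)$ and $4)\Rightarrow1)$ are the two parts of Lemma \ref{lemKesten}. Condition 2) gives 3) for every conjugation invariant Plancherel measure, and such measures exist by Section \ref{secPlancherel}. For $3)\Rightarrow4)$, take small sets $X_n$ increasing to $\IrrG$ and put $\Omega_n=X_n\cap\overline{X_n}$, the bar denoting conjugation.
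\end{proof}

\section{The $\mathrm C^*$-algebra $\mf A$ and spectra of convolution operators}\label{secA}

Das, Daws and Salmi \cite[Proposition 3.2]{DDS} relate admissibility of a single representation to invariance of its coefficient space under the scaling group. We apply the same idea to the whole of $\mf A$, for which this invariance is automatic. The argument for injectivity below is a shortened form of the one in \cite[Lemma 12.5]{Krajczok}.

\begin{proposition}\label{propA}
The space $\mf A$ is a $\mathrm C^*$-algebra, and $a\mapsto T^*aT$ is an injective $*$-homomorphism $\mf A\to\B(\LdIrr)$.
\end{proposition}

\begin{proof}
If $\theta,\theta'\in\Ljd$ are tracial, then so are $(\theta'\otimes\theta)\circ\widehat\Delta$, $\theta\circ\widehat R$, $\theta\circ\widehat\tau_t$ and $\overline\theta$. By Lemma \ref{lemtr} and \eqref{eqF}, $\mathscr A$ and $\mf A$ are algebras invariant under $R$ and under all $\tau_t$.

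Let $\theta$ be tracial and put $x=\FF(\overline\theta)\in\mathscr A$. Suppose that $\rho\in\CG^*$ vanishes on $\mf A$. The function $z\mapsto\rho(\tau_z(x))$ is continuous on the strip from \ref{Qant}, holomorphic inside it and zero on $\RR$. By Schwarz reflection it vanishes identically. The Hahn--Banach theorem now gives $\tau_{-i/2}(x)\in\mf A$, whence
\[
\FF(\theta)^*=R(\tau_{-i/2}(x))\in\mf A .
\]
So $\mf A$ is a $\mathrm C^*$-algebra.

Since $\mathscr A\cap\mf N_\psi$ is a left ideal of $\mathscr A$, the range $\mathcal H$ of $T$ is invariant under $\mf A$. Thus $a\mapsto T^*aT$ is a $*$-homomorphism, unitarily equivalent to $a\mapsto a|_{\mathcal H}$. If $a|_{\mathcal H}=0$, then $\Lambda_\psi(ab)=a\Lambda_\psi(b)=0$ for all $b\in\mathscr A\cap\mf N_\psi$, so $ab=0$ because $\psi$ is faithful. By \eqref{eqdense} we can let $b$ tend to $a^*$, and we get $a=0$.
\end{proof}

\begin{theorem}\label{thmB}
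For every $\nu\in\mathrm L^1(\IrrG,\mu)$ we have
\[
\sigma(\cL_\nu)\cup\{0\}=\sigma\bigl(\ich(\nu/\dim)\bigr)\cup\{0\}.
\]
Moreover, Theorem \ref{thmA} remains true when \eqref{eqP} is replaced with $d(\Omega)\in\sigma(\cL_{\dim1_\Omega})$.
\end{theorem}

\begin{proof}
An injective $*$-homomorphism of $\mathrm C^*$-algebras preserves the nonzero part of the spectrum. So the first claim follows from \eqref{eqLnu} and Proposition \ref{propA}. Taking $\nu=\dim1_\Omega$, we see that the two properties are equivalent when $d(\Omega)>0$. When $d(\Omega)=0$, both operators are zero and both properties hold.
\end{proof}

\section{Examples}\label{secex}

\subsection{$\GG$ compact}
Let $\psi$ be the Haar state and $\mu$ the counting measure. Irreducible characters are orthonormal, so Proposition \ref{propL2} gives $e=1$. By \eqref{eqconv}, $(\kappa\star1_{\{\pi\}})(\pi')$ is the multiplicity of $\pi'$ in $\kappa\otimes\pi$. Hence $\cL_\kappa$ is the fusion operator on $\ell^2(\IrrG)$, and Theorems \ref{thmA} and \ref{thmB} become versions of \cite[Theorem 2.7.10]{NeshTu}.

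\subsection{$\whG$ classical}
Let $\whG=G$ be a second countable locally compact group, so that $\IrrG=G$, and let $\mu$ be the right Haar measure. Then $e=1$, and $\chi(U^g)=\lambda_{g^{-1}}$ is a left translation. By \eqref{eqconv}, $\cL_gf=f(\,\cdot\,g^{-1})$. Theorem \ref{thmB} becomes a form of Kesten's criterion for amenability of $G$.

\end{document}
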